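\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bits}[1]{\{0,1\}^{#1}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\fold}{\mathrm{fold}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}

\title{Almost Logarithmic Seeds Suffice for the Power of Two Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
It is proved that the greedy $d$-choice allocation of $n$ keys to $n$ bins, due
to Azar, Broder, Karlin, and Upfal, can be run with explicit hash functions that
are described by $O(\log n\log^*n)$ random bits: for every fixed $d\ge2$ the
maximum load is $(1+o(1))\log\log n/\log d$ with high probability. With
$O(\log n\log\log\log n)$ bits the load is $\log\log n/\log d+O(1)$, as for fully
random functions. The best previous constructions, by Reingold, Rothblum, and
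Wieder (2014) and by Chen (2019), use $O(\log n\log\log n)$ bits, even for load
$O(\log\log n)$; at least $\Omega(\log n)$ bits are necessary. The new functions
are allowed to behave badly on some of the keys. Much as in work of
Aum\"uller, Dietzfelbinger, and Woelfel (2012), the analysis reduces any
accumulation of such defects to a small critical subgraph, and then counts these
subgraphs.
\end{abstract}

\section{Introduction}\label{sec:intro}
Balanced allocation, introduced by Azar, Broder, Karlin, and Upfal~\cite{ABKU},
is a standard way of spreading keys over the bins of a hash table or jobs over
servers. The keys of a set $S\subseteq U$, $|S|=n$, arrive one after another.
Hash functions $h_1,\ldots,h_d$, where $d\ge2$, offer each key $d$ out of $n$
bins, and the key goes to one of these that currently has the smallest load. If
the hash functions are fully random, the maximum load is
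$\log\log n/\log d+O(1)$ with high probability. With one choice it is
$\mathrm{\Theta}(\log n/\log\log n)$.

Fully random functions are too large to be stored, so one asks how short the
description, or \emph{seed}, of suitable explicit functions can be. For a
universe of polynomial size, $\Omega(\log n)$ bits are necessary.%
\footnote{If $|U|\ge n^{d+1}$, then for every tuple $(h_1,\ldots,h_d)$ there are
$\sqrt n$ keys with identical choices. So one set of $n$ keys defeats all members
of a family of $\sqrt n$ tuples.}
Reingold, Rothblum, and Wieder~\cite{RRW} obtained load $O(\log\log n)$ from
$O(\log n\log\log n)$ bits. Chen~\cite{Chen} obtained load
$\log\log n/\log d+O(1)$ with the same seed length, and posed the problem of
reducing it to $O(\log n)$. To our knowledge, no shorter seeds have been found
since.

\paragraph{\textnormal{\textbf{Our contribution.}}}
We solve this problem up to a factor of $\log^*n$ in the seed length and
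lower-order terms in the load. For fixed $d\ge2$ and $\gamma\ge1$ we construct
two variants of an explicit hash family, with the following guarantees
(Theorem~\ref{thm:main}).
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
 & seed length & maximum load\\
\hline
Reingold \emph{et al.}~\cite{RRW} & $O(\log n\log\log n)$ & $O(\log\log n)$\\
Chen~\cite{Chen} & $O(\log n\log\log n)$ & $\log\log n/\log d+O(1)$\\
Variant A & $O(\log n\log^*n)$ & $(1+o(1))\log\log n/\log d$\\
Variant B & $O(\log n\log\log\log n)$ & $\log\log n/\log d+O(1)$\\
\hline
\end{tabular}
\end{center}
For each $S$ our bounds hold with probability $1-O(n^{-\gamma})$, simultaneously
for all insertion orders and all ways of breaking ties.

We do not reach seed length $O(\log n)$. There are two further differences
from~\cite{RRW,Chen}. Our $d$ functions are drawn as one tuple and share a
component, as in~\cite{ADW}. Also, their evaluation takes time polynomial in
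$\log n$, while the earlier families need only $(\log\log n)^{O(1)}$ word
operations.

\paragraph{\textnormal{\textbf{Balanced allocation and weak hash functions.}}}
The witness tree analysis of V\"ocking~\cite{Voecking} works for
$O(\log n)$-wise independent functions, which need $O(\log^2n)$ bits. Constant
evaluation time is possible with tables of $n^{\Omega(1)}$ random bits, either
with random offsets~\cite{Woelfel,ADW16} or with simple
tabulation~\cite{DKRT,AKT}.

The results of~\cite{RRW,Chen} rest on the one-choice construction of Celis,
Reingold, Segev, and Wieder~\cite{CRSW}. It splits the keys into cells of size
about $n^{1/2}$, then $n^{1/4}$, and so on. Each of these $O(\log\log n)$ rounds
must succeed in every cell, and therefore consumes $\mathrm{\Theta}(\log n)$
fresh bits. Chen suggested improving this construction first. We leave the
one-choice problem where it is, and use the second choice to tolerate cells
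that are split badly.

Our approach resembles the analysis of cuckoo hashing with a stash by Aum\"uller,
Dietzfelbinger, and Woelfel~\cite{ADW}. In their functions, as already
in~\cite{DM}, a coarse hash value selects the random data that is applied to a
key. They do not try to exclude all defects of the hash function. Instead, they
peel a subgraph with too many defects down to a critical one, on which enough
randomness is left, and they weigh the probability of the defects against the
number of critical subgraphs. We argue similarly at every scale. For us a
critical subgraph is just large enough to be polynomially unlikely, and just
small enough for a short seed to look random on it.

Concretely, let the cells have size $n^{1/r}$. We give each cell its own seed,
and allow its splitting to fail with probability $n^{-4/r}$. One round of the
method of~\cite{CRSW} then costs only $O((\log n)/r)$ bits, so $O(\log n)$ bits
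pay for $r$ rounds and produce cells of size $n^{1/2^r}$. A cell has
$O(n^{1/r})$ neighbors, so only few of them fail. This explains the factor
$\log^*n$. (That rare local failures do not cluster is also the basis of Beck's
algorithm for the local lemma~\cite{Beck}.)

Cycles are a second obstacle, since they can make a witness tree collapse. Chen
controls them with $\mathrm{\Theta}(\log\log n)$-wise independence, which we
cannot afford. We let part of each hash value follow a fixed graph of large
girth. Every short cycle then contains a local coincidence, called a
\emph{fold}, and folds are treated as one more kind of defect. Graphs of large
girth have been used for balanced allocation before, in models where each ball
receives fresh random bits~\cite{Pourmiri,TS}.

\section{Basics}\label{sec:basics}
The integers $d\ge2$ and $\gamma\ge1$ are fixed, $n$ is sufficiently large, and
$|U|=n^{O(1)}$. (A larger universe is first reduced by universal hashing, with
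$O(\log n+\log\log|U|)$ extra bits.) Logarithms are binary. An event is
\emph{rare} if its probability is $O(n^{-\gamma-1})$. Put
\[
k=\lfloor\log(n/d)\rfloor,\qquad \beta=n/2^k<2d,\qquad
a=\lceil k/\log^3k\rceil,\qquad L=\lceil2\log k\rceil .
\]
We use $d$ disjoint tables of $2^k$ bins each and leave the other bins empty.
Function $h_c\colon U\to\bits{k}$ selects a bin in table
$c\in\{1,\ldots,d\}$. The \emph{height} of a key is the load of its bin just
after its insertion. If a key has height $y$, then all its $d$ bins have load at
least $y-1$. This is the only property of the greedy rule that we need.

\begin{definition}
A random array of bits is \emph{$\ell$-uniform} if any at most $\ell$ of its
bits are jointly within total variation distance $2^{-\ell}$ of uniform.
\end{definition}
For such an array, an event determined by $\ell$ bits is at most twice as likely
as for uniform bits. We use two known constructions.
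\begin{itemize}
\item An $\ell$-uniform array of $2^{O(k)}$ bits can be generated from
$O(\ell+\log k)$ random bits, each entry being computable in time polynomial in
$\ell$ and $k$~\cite{NN,AGHP}.
\item For $\ell'\ge2\ell$ and $\varepsilon>0$ there is a polynomial-time
\emph{extractor} $\Ext\colon\bits{\ell'}\times\bits{D}\to\bits{\ell}$ with
$D=O(\log\ell'+\log(1/\varepsilon))$. This means that $\Ext(X,w)$ is within
distance $\varepsilon$ of uniform whenever $X$ is uniform on a set of at least
$2^{2\ell}$ strings and $w$ is uniform and independent of
$X$~\cite[Theorem~1.5]{GUV}.
\end{itemize}

\subsection{Basic Tools}\label{subsec:tools}
The first lemma is the splitting method of~\cite{CRSW}, with the failure
probability as a parameter. Its proof is given in Appendix~\ref{app:split}.

\begin{lemma}\label{lem:split}
\textnormal{(a)} Let $p\ge2$ be even, $p\le M^{1/8}$, and let $A\subseteq U$
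with $|A|\le M2^u$. Let the table of $g\colon U\to\bits{u}$ be $\ell$-uniform,
where $\ell\ge p\log(M2^u)$. The probability that some value has more than
$(1+M^{-1/8})M$ preimages in $A$ is at most $2^{u+2}M^{-p/4}$.

\noindent\textnormal{(b)} Let $b'\le b$ and
$\max\{b,\log k\}\le\lambda\le2^{b'/8}$. There is a polynomial-time function
$\Phi\colon\bits{\ell}\times U\to\bits{b-b'}$ with
$\ell=O(\lambda(1+\log(b/b')))$ and the following property. If
$1\le\alpha\le2\beta$ and $|A|\le\alpha2^b$, then for all but a fraction
$2^{-2\lambda}$ of the seeds $s$, every value of $\Phi(s,\cdot)$ has at most
$(1+O(2^{-b'/8}))\alpha2^{b'}$ preimages in $A$.
\end{lemma}

Next we hand out a long seed to each of many cells, using few random bits in
total. Reusing one source through an extractor is due to Nisan and
Zuckerman~\cite{NZ}. Feeding the extractor with almost independent seeds appears
in the sampler of Xun and Zuckerman~\cite{XZ}. Let
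\[
t(\lambda)=\lceil2(\gamma+3)k/\lambda\rceil .
\]
\begin{lemma}\label{lem:seeds}
Let $\ell\le k^2$, $\log k\le\lambda=O(k)$, $t=t(\lambda)$, and let $Z$ be a set
of at most $n$ indices. From $O(k+\ell)$ random bits one can generate strings
$s_z\in\bits{\ell}$, $z\in Z$, each in time $k^{O(1)}$, with the following
property. Fix sets $B_z\subseteq\bits{\ell}$ of density at most
$2^{-\lambda-1}$, and a family $\FF$ of at most $2^{2k+\lambda t/2}$ subsets of
$Z$ of size $t$. Then it is rare that some $F\in\FF$ has $s_z\in B_z$ for all
$z\in F$.
\end{lemma}
\begin{proof}
Take the extractor with $\ell'=2\ell+(\gamma+2)k$ and
$\varepsilon=2^{-\lambda-1}$, so that $D=O(\lambda)$. Choose $X$ uniformly, and
independently choose $w\colon Z\to\bits{D}$ with a $tD$-uniform table. Note that
$tD=O(k)$. Put $s_z=\Ext(X,w(z))$.

For fixed $z$, fewer than $2^{2\ell}$ strings $X$ satisfy
$\Pr_v(\Ext(X,v)\in B_z)>2^{-\lambda}$, with $v$ uniform. Otherwise the uniform
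distribution on these strings would contradict the extractor property. So with
probability at least $1-n2^{-(\gamma+2)k}$ our $X$ is not such a string for any
$z$. Fix such an $X$. A given $F$ then has $s_z\in B_z$ for all $z\in F$ with
probability at most $2\cdot2^{-\lambda t}$. The sum over $\FF$ is at most
$2\cdot2^{2k-\lambda t/2}\le2\cdot2^{-(\gamma+1)k}$.
\qed\end{proof}

The graph of large girth comes from a free product of matrix groups, in the
manner of Margulis~\cite{Margulis}. Let $\nu=(8L+7)a=o(k)$.
\begin{lemma}\label{lem:base}
There are polynomial-time maps
$\pi_1,\ldots,\pi_d\colon\bits{\nu+a}\to\bits{\nu}$, each exactly $2^a$-to-one,
such that the bipartite \emph{base graph} $\BB$, which joins each
$g\in\bits{\nu+a}$ to the $d$ nodes $(c,\pi_c(g))$, has girth at least $4L+6$.
\end{lemma}
\begin{proof}
Let $m=2L+3$, and let $\mathbb F$ be the field with $2^a$ elements. Let $\Gamma$
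be the group of $2\times2$ matrices over $\mathbb F[\xi]/(\xi^m)$ that are
congruent to the identity $\mathbf 1$ modulo $\xi$. Listing coefficients
identifies $\Gamma$ with the strings of length $4(m-1)a=\nu+a$. Choose distinct
$\alpha_1,\ldots,\alpha_d\in\mathbb F$, and put $v_c=(1,\alpha_c)^{\mathsf T}$,
$w_c=(\alpha_c,1)$, and $M_c=v_cw_c$. Then $w_cv_{c'}=\alpha_c+\alpha_{c'}$
vanishes exactly for $c=c'$. In particular $M_c^2=0$, so
$\Gamma_c=\{\mathbf 1+y\xi M_c\mid y\in\mathbb F\}$ is a subgroup.

The upper right entry of $M_c$ is $1$. So each coset $g\Gamma_c$ has exactly one
member whose upper right entry has no linear term. Let $\pi_c(g)$ list the
remaining coefficients of this member.

A cycle of length $2r$ in $\BB$ gives an identity
$\prod_{i=1}^r(\mathbf 1+y_i\xi M_{c_i})=\mathbf 1$ with $y_i\ne0$ and
$c_i\ne c_{i+1}$. Before reduction modulo $\xi^m$, the coefficient of $\xi^r$ on
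the left is
$y_1\cdots y_r\prod_{i<r}(\alpha_{c_i}+\alpha_{c_{i+1}})\,v_{c_1}w_{c_r}\ne0$.
Hence $r\ge m$.
\qed\end{proof}

The last tool produces pieces of critical size from a large tree.
\begin{lemma}\label{lem:cut}
Consider a rooted tree with $p$ edges and at most $D$ children per node. For
every integer $P\ge1$, its edges can be partitioned into at most $1+p/P$
subtrees with at most $DP$ edges each.
\end{lemma}
\begin{proof}
As long as $P$ or more edges remain, take a lowest node with at least $P$ edges
below it, and remove these edges as one subtree. Each child of this node has
fewer than $P$ edges below it, so at most $DP$ edges are removed.
\qed\end{proof}

\section{The Hash Family and Its Graphs}\label{sec:family}
Put $K=2\gamma+8$ and $T=\lceil2(\gamma+2)k/a\rceil=O(\log^3k)$. The two
variants use the following parameters, where $\tau_0$ is a large constant.
\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c}
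\hline
 & $\kappa$ & $\rho$ & $\tau$\\
\hline
Variant A & $16K$ & $\log^*k$ & $\lceil\sqrt{\log k}\,\rceil$\\
Variant B & $\lceil10K\log\log k\rceil$ & $\lceil2\log\log k\rceil$ & $\tau_0$\\
\hline
\end{tabular}
\end{center}
Further, let $\sigma=10(2\rho+3)$ and
$N=\lceil4(\gamma+3)k/(\tau\log\tau)\rceil\le k$.

The value $h_c(x)$ is built from left to right, in levels $0,1,\ldots,J+4$.
After level $j$, exactly $b_j$ bits are missing. A \emph{$j$-cell} is a pair
$(c,y)$ with $y\in\bits{k-b_j}$. It \emph{contains} the keys $x\in S$ for which
$h_c(x)$ begins with $y$. Each $j$-cell lies in one $i$-cell for every $i<j$, and
the $(J+4)$-cells are the bins. We set
\begin{gather*}
b_0=\lfloor k/\kappa\rfloor,\qquad b_J=2a,\qquad
b_{J+1}=\lfloor a/(4d\sigma)\rfloor,\\
b_{J+2}=8\lceil\log k\rceil,\qquad b_{J+3}=\lceil50\log\log k\rceil,\qquad
b_{J+4}=0,\\
\lambda_{J+2}=\lceil k/\log k\rceil,\qquad\lambda_{J+3}=\lceil\log^6k\rceil .
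\end{gather*}
In Variant A, let $r_0=\kappa$ and $r_j=\min\{2^{r_{j-1}},k/(2a)\}$, and let
$J=O(\log^*k)$ be the first index with $r_J=k/(2a)$. For $1\le j\le J$ put
\[
b_j=\lfloor k/r_j\rfloor\qquad\text{and}\qquad
\lambda_j=\lceil4k/\log r_j\rceil\ge4b_{j-1}.
\]
In Variant B, let $J=1$ and $\lambda_1=2(\gamma+3)k$.

\begin{definition}\label{def:family}
The tuple $(h_1,\ldots,h_d)$ is drawn as follows, with independent random bits
for different levels and sufficiently large constants in the $O$-terms.
\begin{enumerate}
\item \emph{Level $0$.} Take an $O(\kappa k)$-uniform array that holds, for each
$x\in U$, a \emph{label} $\eta(x)\in\bits{\nu+a}$ and strings
$f_1(x),\ldots,f_d(x)$ of length $k-b_0-\nu$. The value $h_c(x)$ begins with
$\pi_c(\eta(x))$, followed by $f_c(x)$.
\item \emph{Levels $j\in\{1,\ldots,J,J+2,J+3\}$.} Take $\Phi$ from
Lemma~\ref{lem:split}\textnormal{(b)} with $\lambda=\lambda_j$, where
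$(b,b')=(b_{j-1}-a,b_j-a)$ for $j\le J$ and $(b,b')=(b_{j-1},b_j)$ otherwise.
Give each $(j-1)$-cell $z$ a seed $s_z$ by Lemma~\ref{lem:seeds}, with the same
$\lambda$. Append $\Phi(s_z,x)$ to $h_c(x)$, where $z$ is the cell given by $c$
and the bits computed so far.
\item \emph{Levels $j\in\{J+1,J+4\}$.} Append $g_j(x,c)\in\bits{b_{j-1}-b_j}$ to
$h_c(x)$. The table of $g_{J+1}$ is $O(\sigma k)$-uniform, and that of $g_{J+4}$
is $O(N\tau b_{J+3})$-uniform.
\end{enumerate}
\end{definition}

The evaluation time is $k^{O(1)}$. In Variant A, each level $1\le j\le J$ costs
$O(k+\lambda_j\log r_j)=O(k)$ bits, level $J+1$ costs $O(k\log^*k)$ bits, and
the four other levels cost $O(k)$ bits. For the last level this holds because
$N\tau b_{J+3}=O(k\log\log k/\log\tau)$. In Variant B there are six levels, of
$O(k\log\log k)$ bits each. So the seed lengths are as announced.

Now fix $S$ with $|S|=n$. Let $G_j$ be the bipartite graph that joins each key of
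$S$ to the $d$ $j$-cells that contain it. For a connected graph $Q$, its
\emph{cyclomatic number} $\cyc(Q)$ is the number of edges minus the number of
nodes plus one.

The keys of a cell that have one given label form a \emph{class}. By
Lemma~\ref{lem:base}, a cell has at most $2^a$ classes. For $j\le J+3$ let
$\beta_j=\beta(1+(j+1)/\log k)\le2\beta$.

\begin{definition}\label{def:good}
A $j$-cell is\\
\makebox[2.2em][r]{\textnormal{(i)}} \emph{balanced} if it contains at most
$\beta_j2^{b_j}$ keys and, in case $j\le J$, each of its classes has at most
$\beta_j2^{b_j-a}$ keys;\\
\makebox[2.2em][r]{\textnormal{(ii)}} \emph{good} if it and all cells in which it
lies are balanced;\\
\makebox[2.2em][r]{\textnormal{(iii)}} \emph{faulty} if it is good, but some
$(j+1)$-cell in it is not \textnormal{(}for $j\le J+2$\textnormal{)}.\\
A key is \emph{marked} if one of its $d$ $J$-cells is not good.
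\end{definition}

In all our applications of Lemma~\ref{lem:split}, its error factor is
$1+O(\log^{-6}k)$, which is less than $\beta_j/\beta_{j-1}$. Hence, for a level
$j$ of the second kind in Definition~\ref{def:family} and a good $(j-1)$-cell
$z$, the set $B_z$ of seeds that make $z$ faulty has density at most
$2^{-\lambda_j-1}$. (For $j\le J$, apply the lemma to each class, and use
$a<\lambda_j$.) We always use Lemma~\ref{lem:seeds} with these sets, and with
$B_z=\emptyset$ for the other cells.

The levels are exposed in order. Whenever we analyze a level, all earlier levels
are fixed, and we assume that none of the rare events excluded so far has
occurred.

\begin{lemma}\label{lem:zero}
Except for a rare event, the following holds.\\
\textnormal{(a)} All $0$-cells are good.\\
\textnormal{(b)} No $G_j$ has a connected subgraph $Q$ with at most $\kappa$ keys
and $\cyc(Q)\ge K$.
\end{lemma}
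\begin{proof}
(a) For each $c$, apply Lemma~\ref{lem:split}(a) to $x\mapsto(\eta(x),f_c(x))$,
with $u=k-b_0+a$, $M=\beta2^{b_0-a}\ge2^{b_0/2}$, and
$p=2\lceil4(\gamma+2)k/b_0\rceil=O(\kappa)$. The failure probability is at most
$2^{k+2-(\gamma+2)k}$.

(b) Replacing each cell of $Q$ by the $0$-cell in which it lies keeps all keys
and edges and does not increase the number of nodes. So we may assume $j=0$.
There are at most $n^p$ ways to list $p\le\kappa$ keys, and at most
$(p+1)^{dp}$ ways to prescribe which of their edges belong to $Q$ and which of
these meet in a common cell. Fix one such pattern, connected and with cyclomatic
number at least $K$, and suppose first that the array is uniform.

The pattern has at least $p-1+K$ more edges than cells, so it imposes that many
independent equations on the strings $f_c(x)$. Moreover, the keys can be ordered
so that each but the first shares a cell with an earlier one. This gives $p-1$
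equations for the values $\pi_c(\eta(x))$, each of conditional probability
$2^{-\nu}$. Since $k-b_0-\nu\ge k/2$, the pattern occurs with probability at most
$2^{-(k-b_0)(p-1)-Kk/2}$. It depends on $O(\kappa k)$ bits. So for our array the
total probability is at most
\begin{equation*}
\sum_{p\le\kappa}2(p+1)^{dp}\,n\,(\beta2^{b_0})^{p-1}\,2^{-Kk/2}
\le2^{2k+o(k)-(\gamma+4)k}.\tag*{\qed}
\end{equation*}
\end{proof}

Let $\Delta=K\sum_{1\le j\le J}t(\lambda_j)=O(\log^*k\,\log\log k)$ in Variant A,
and $\Delta=0$ in Variant B.

\begin{lemma}\label{lem:upper}
Except for $J$ rare events, the following holds.\\
\textnormal{(a)} Each good $J$-cell contains at most $\Delta$ marked keys.\\
\textnormal{(b)} In every greedy allocation with maximum load $H$, some bin in a
good $J$-cell has load at least $H-J(\Delta+1)$, if this number is positive.
\end{lemma}
\begin{proof}
In Variant B we have $t(\lambda_1)=1$. Lemma~\ref{lem:seeds}, applied to the
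family of all singletons, shows that no $0$-cell is faulty, and both claims
follow.

Consider level $j\le J$ of Variant A, and let $t=t(\lambda_j)$. Let $\FF$ consist
of the sets of $t$ $(j-1)$-cells that all share a key with one good $(j-1)$-cell.
Then $|\FF|\le n(2d\beta2^{b_{j-1}})^t\le2^{2k+\lambda_jt/2}$. By
Lemma~\ref{lem:seeds}, each good $(j-1)$-cell shares keys with fewer than $t$
faulty $(j-1)$-cells. By Lemma~\ref{lem:zero}(b), two cells of the same level
share at most $K$ keys.

Let $z$ be a good $(j-1)$-cell, and let $x$ be a key in $z$ whose $j$-cell in
some other table is not good. That cell lies in a faulty $i$-cell for some
$i<j$, which shares $x$ with the good $i$-cell that is or contains $z$. Summing
over $i$, we see that $z$ has at most $\Delta$ such keys. For $j=J$ this gives
(a).

For (b), suppose that a bin in a good $(j-1)$-cell has load at least
$H'>\Delta$. Among its keys of heights $H'-\Delta,\ldots,H'$ there is one whose
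$j$-cells in all other tables are good. The bins of this key have load at least
$H'-\Delta-1$. Now use induction on $j$, starting from Lemma~\ref{lem:zero}(a).
\qed\end{proof}

\section{A Bound for Folds and Marked Keys}\label{sec:folds}
This section deals with level $J+1$. Let $Q$ be a subgraph of $G_{J+1}$. For each
cell of $Q$, take the number of its neighbors in $Q$ minus the number of
different labels among them. The sum of these differences is the number of
\emph{folds} of $Q$, written $\fold(Q)$.

\begin{lemma}\label{lem:cycles}
If $Q$ is connected and has radius at most $2L+2$, then $\cyc(Q)\le\fold(Q)$.
\end{lemma}
\begin{proof}
Map each key to its label, and each cell $(c,y)$ to the pair consisting of $c$
and the first $\nu$ bits of $y$. This is a graph homomorphism from $Q$ to $\BB$.
Its image is connected and has radius at most $2L+2$, so it is a tree by
Lemma~\ref{lem:base}. Delete $\fold(Q)$ edges from $Q$ so that the neighbors of
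each cell have different labels. The neighbors of a key have different images
anyway, since they belong to different tables. A remaining cycle would be mapped
to a closed walk without backtracking in a tree. So no cycle remains.
\qed\end{proof}

The main lemma of this section says that both kinds of defects are sparse in
every tree.

\begin{lemma}\label{lem:folds}
Except for a rare event, the following holds.\\
\textnormal{(a)} No $J$-cell is faulty.\\
\textnormal{(b)} Let $Q$ be a subtree of $G_{J+1}$ with $p$ keys, all of whose
cells are good. Then $Q$ has at most $T+p/\sigma$ folds and at most
$T+p/\sigma$ marked keys.
\end{lemma}
\begin{proof}
Write $b=b_{J+1}$ and $u=2a-b$.

(a) Apply Lemma~\ref{lem:split}(a) to each good $J$-cell, with $M=\beta_J2^b$ and
$p=2\lceil2(\gamma+3)k/b\rceil$. This needs $O(pa)=O(\sigma k)$-uniformity, and
the total failure probability is at most $n2^{u+2-(\gamma+3)k}$.

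(b) A \emph{key tree} is a rooted tree on distinct keys, with at most $d$
children per node. Each of its edges carries a table index $c$, and the two
endpoints of the edge lie in the same good $(J+1)$-cell of table $c$. The edge
from a parent $x$ to a child $y$ is \emph{special} if $y$ is marked or
$\eta(y)=\eta(x)$. A key tree is \emph{critical} if it has at most $d\sigma T$
edges, of which at least $T$ are special.

We first show that critical key trees are rare. A \emph{candidate} is defined in
the same way, with good $J$-cells in place of good $(J+1)$-cells. The candidates
do not depend on $g_{J+1}$. To specify one with $r$ edges, choose its root, in
$n$ ways, and its shape, its table indices, and $T$ special edges, in $2^{O(r)}$
ways. Then choose the other keys from the top down. There are at most
$2\beta2^{2a}$ options for each. On the $T$ chosen edges there are at most
$\Delta+2\beta2^a$ options, by Lemma~\ref{lem:upper}(a) and the bound on classes.
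So there are at most $n2^{O(r)+2ar-aT}$ candidates with $r$ edges.

A candidate becomes a key tree only if $g_{J+1}(y,c)=g_{J+1}(x,c)$ on each edge.
From the top down, each of these equations involves a new entry of $g_{J+1}$.
Together they depend on at most $2ru=O(\sigma k)$ bits, so they hold with
probability at most $2\cdot2^{-ur}$. The probability that a critical key tree
exists is therefore at most
\[
\sum_{T\le r\le d\sigma T}n\,2^{O(r)+br-aT}\le n\,2^{2bd\sigma T-aT}
\le n\,2^{-aT/2}\le n\,2^{-(\gamma+2)k}.
\]

Assume that there is none. Cut an arbitrary key tree with $r$ edges by
Lemma~\ref{lem:cut}, with $P=\sigma T$. No piece is critical, so the tree has at
most $(T-1)(1+r/(\sigma T))\le T-1+r/\sigma$ special edges.

Finally, root $Q$ at a key. For each cell of $Q$, list its neighbors, beginning
with its parent, in such a way that equal labels are consecutive. Replace the
cell by a path through this list. The result is a key tree with $p-1$ edges,
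since a key gets at most one child from each of its cells. Exactly $\fold(Q)$ of
its edges join keys with equal labels, and every marked key other than the root
is the child on a special edge.
\qed\end{proof}

\section{A Bound for Witness Trees}\label{sec:witness}
We now describe the structure that a high load will force, a variant of the
witness trees of~\cite{Voecking}. The last three levels serve to exclude it.

\begin{definition}\label{def:witness}
A \emph{witness} is a subtree $Y$ of $G_{J+4}$, rooted at a bin, with these
properties.
\begin{enumerate}
\item $Y$ has between $N$ and $N+d$ bins, which lie in pairwise different good
$(J+1)$-cells, and each key of $Y$ has degree $d$ in $Y$.
\item Each bin has at most $L$ children, and each path from the root contains at
most $L$ keys.
\item To each bin of $Y$ one can assign $\tau$ keys adjacent to it in $G_{J+4}$,
so that all assigned keys are distinct and none of them is in $Y$.
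\end{enumerate}
\end{definition}
A bin of a witness has \emph{type 1} if its $(J+2)$-cell is not good. It has
\emph{type 2} if its $(J+2)$-cell is good but its $(J+3)$-cell is not. Otherwise
it is \emph{regular}.

\begin{lemma}\label{lem:types}
Except for a rare event, every witness has $O(\log k)$ bins of type 1 and
$O(k/\log^3k)$ bins of type 2.
\end{lemma}
\begin{proof}
\emph{Level} $J+2$: Let $t=t(\lambda_{J+2})=O(\log k)$. From a good cell of
$G_{J+1}$, at most $\sum_{i\le L}(2d\beta2^a)^i\le2^{2aL}$ cells can be reached
by paths with at most $L$ keys whose cells are all good. Let $\FF$ consist of the
sets of $t$ cells that can be reached in this way from a common cell. Then
$|\FF|\le n2^{2aLt}=n2^{O(k/\log k)}$. By Lemma~\ref{lem:seeds}, no member of
$\FF$ consists of faulty cells only. The bins of type 1 of a witness lie in
different faulty $(J+1)$-cells, so there are fewer than $t$ of them.

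\emph{Level} $J+3$: Let $t'=t(\lambda_{J+3})=O(k/\log^6k)$ and
$P=\lceil k/\log^3k\rceil$. A \emph{piece} is a rooted tree with at most $dLP$
edges whose nodes are $(J+2)$-cells lying in good $(J+1)$-cells, such that each
node shares a key with its parent and at most $tdL$ nodes have a parent that is
not good. Given its parent, a node can be chosen in at most $2d\beta2^{b_{J+2}}$
ways if the parent is good, and in at most $2d\beta2^a$ ways otherwise. So the
number of pieces is at most
\[
n\cdot2^{O(LP)}\cdot(2d\beta2^{b_{J+2}})^{dLP}\cdot(2d\beta2^a)^{tdL}
=n\,2^{O(k/\log k)}.
\]
Let $\FF$ consist of the sets of $t'$ cells that belong to a common piece. A
piece has at most $2^{dLP+1}$ subsets, so $|\FF|\le2^{2k}$. By
Lemma~\ref{lem:seeds}, each piece has fewer than $t'$ faulty cells.

In a witness, join each bin other than the root to the next bin on its path to
the root, and replace the bins by their $(J+2)$-cells. This gives a tree on at
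most $k+d$ distinct cells, with at most $dL$ children per node.
Lemma~\ref{lem:cut} cuts it into $O(\log^3k)$ subtrees, and these are pieces by
the first part. Hence there are $O(t'\log^3k)$ bins of type 2.
\qed\end{proof}

\begin{lemma}\label{lem:nowitness}
Except for a rare event, there is no witness.
\end{lemma}
\begin{proof}
Write $b=b_{J+3}$. By Lemma~\ref{lem:types}, a witness has at least $N/2$
regular bins. We count the possible descriptions of a witness before $g_{J+4}$
is drawn. Choose the root bin, in at most $n$ ways. Choose the shape, the table
of each bin, and the type of each bin, in $2^{O(N)}$ ways. Then choose the at
most $N+d$ keys of the tree from the top down.

When a key is chosen, the $(J+3)$-cell of its parent bin is already determined,
and the key must come from this cell. So there are at most $2\beta2^a$,
$2\beta2^{b_{J+2}}$, or $2\beta2^b$ options, according as the parent has type 1,
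has type 2, or is regular. The first two cases together contribute a factor of
\[
(2\beta2^a)^{O(L\log k)}\cdot(2\beta2^{b_{J+2}})^{O(Lk/\log^3k)}
=2^{O(k/\log k)}.
\]
Finally, for each regular bin, choose its $\tau$ assigned keys from its
$(J+3)$-cell, in at most $(2e\beta2^b/\tau)^\tau$ ways.

Let $y$ be a child of a regular bin $v$ in table $c$, or a key assigned to $v$.
If the description is that of a witness, then $g_{J+4}(y,c)$ equals the last $b$
bits of $v$. These bits are given if $v$ is the root, and otherwise they are
$g_{J+4}(x,c)$, where $x$ is the parent of $v$. The entries $g_{J+4}(y,c)$ in
these equations are distinct, and none of them occurs on a right-hand side. For
uniform bits the equations are thus independent, each with probability $2^{-b}$.
They involve $O(N\tau b)$ bits, so our array loses only a factor of $2$. The
powers of $2^b$ cancel. If $\tau_0$ is large enough, a witness exists with
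probability at most
\begin{equation*}
2n\cdot2^{O(N)+o(k)}\cdot(2e\beta/\tau)^{\tau N/2}
\le2^{2k}\,\tau^{-\tau N/4}\le2^{-(\gamma+1)k}.\tag*{\qed}
\end{equation*}
\end{proof}

\section{Balanced Allocation With Short Seeds}\label{sec:main}
It remains to show that a high load produces a witness. This part is
deterministic. We assume the conclusions of Lemmas~\ref{lem:zero},
\ref{lem:upper}, and~\ref{lem:folds}, and consider any greedy allocation of $S$.
Let $i^*=\lceil\sqrt{\log k}\,\rceil$ in Variant A and $i^*=K$ in Variant B, and
put
\[
I=i^*+\bigl\lceil\log_d\bigl(k\cdot\exp(2+2L(2/3)^\rho)\bigr)\bigr\rceil .
\]
Then $I=(1+o(1))\log_dk$ in Variant A and $I=\log_dk+O(1)$ in Variant B. In both
cases $I\le L$.

Suppose that a bin $v_0$ in a good $J$-cell has load at least $H=\tau+I$. We grow
a subtree $W$ of $G_{J+1}$ in which each cell is \emph{represented} by one of its
bins. Initially $W$ consists of the $(J+1)$-cell of $v_0$, represented by $v_0$.

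In round $i=0,\ldots,I-1$ we go through the representatives that were present at
the start of the round. For each of them we \emph{examine} the key of height
$H-i$ that is stored there. The key is \emph{rejected} if it is marked or if one
of its other $d-1$ cells is already in $W$. Otherwise we add the key, its $d$
edges, and its other $d-1$ cells to $W$. The new cells are represented by the
bins of this key.

Let $W_i$ be the tree after $i$ rounds. By induction, its representatives have
load at least $H-i$, so the process is well defined. No key is examined twice,
since a key is stored in one bin at one height. All cells of $W$ are good, by
Lemma~\ref{lem:folds}(a). Let $N_i$ be the number of cells of $W_i$, and let
$R_i$ be the number of keys rejected in round $i$. Then $W_i$ has at most $N_i$
keys, and
\begin{equation}\label{eq:growth}
N_{i+1}=N_i+(d-1)(N_i-R_i)\ge dN_i(1-R_i/N_i).
\end{equation}

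\begin{lemma}\label{lem:reject}
With $i'=\max\{0,i-\rho\}$ we have $R_i\le10T+N_{i'}/(2\rho+3)$.
\end{lemma}
\begin{proof}
Let $R'$ of the $R_i$ rejected keys be unmarked. For each rejected key select the
edge to the cell from which it was examined. For each unmarked one select also an
edge to a second cell of $W_{i+1}$. Let $Q$ consist of $W_{i'}$, the selected
edges, and the paths in $W_{i+1}$ that lead from their cells to $W_{i'}$. Such a
path has at most one key from each of the rounds $i',\ldots,i$. So $Q$ has
\[
p\le N_{i'}+R_i+2R_i(\rho+1)=N_{i'}+(2\rho+3)R_i
\]
keys. Moreover, $Q$ is connected, has radius at most $2L+2$, and satisfies
$\cyc(Q)=R'$. By Lemma~\ref{lem:cycles}, $\fold(Q)\ge R'$.

For each unmarked rejected key, delete one of its two edges at random. This
leaves a tree $Q'$ with the same keys. Order the edges at each cell. The folds
correspond to the edges that are preceded, at their cell, by an edge whose key
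has the same label. Two such edges belong to different keys, so both survive with
probability at least $1/4$. Hence $\fold(Q')\ge R'/4$ for some outcome. Since
$Q'$ has $R_i-R'$ marked keys, Lemma~\ref{lem:folds}(b) gives
\[
R_i=R'+(R_i-R')\le5\Bigl(T+\frac p\sigma\Bigr)
\le5T+\frac{N_{i'}}{2(2\rho+3)}+\frac{R_i}2 .
\]
Solving for $R_i$ proves the lemma.
\qed\end{proof}

\begin{lemma}\label{lem:grow}
If a bin in a good $J$-cell has load at least $\tau+I$, then there is a witness.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:reject} helps only once $W$ is larger than $10T$. For the first
rounds we use the following consequence of Lemma~\ref{lem:zero}(b), whose proof
is in Appendix~\ref{app:claim}.
\begin{claim}
There is some $i_0\le I$ with $N_{i_0}\ge\max\{100T,\,d^{\,i_0-i^*}\}$.
\end{claim}
For $i\ge i_0$, Lemma~\ref{lem:reject} gives
$R_i/N_i\le1/10+1/(2\rho+3)\le1/4$, so $N_{i+1}\ge\frac32N_i$
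by~(\ref{eq:growth}). We insert this growth into Lemma~\ref{lem:reject} again.
We have $10T/N_i\le\frac1{10}(2/3)^{i-i_0}$, and for $i\ge i_0+\rho$ also
$N_{i'}/N_i\le(2/3)^\rho$. Therefore
\[
\sum_{i_0\le i<I}\frac{R_i}{N_i}\le\frac3{10}+\frac\rho{2\rho+3}+L(2/3)^\rho
\le1+L(2/3)^\rho .
\]
Since $1-y\ge e^{-2y}$ for $0\le y\le1/4$, inequality~(\ref{eq:growth}) yields
\[
N_I\ge d^{\,I-i^*}\exp\bigl(-2-2L(2/3)^\rho\bigr)\ge k\ge N .
\]

Stop the process at the first moment at which $W$ has $N$ or more cells, and
replace the cells by their representatives. The resulting tree has Properties 1
and 2 of Definition~\ref{def:witness}, because there are at most $I\le L$ rounds.
Its bins have load at least $\tau$, and its keys have height greater than $\tau$.
Assigning to each bin the keys stored there at heights $1,\ldots,\tau$ gives
Property 3.
\qed\end{proof}

Our main result now follows.

\begin{theorem}\label{thm:main}
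Let $d\ge2$ and $\gamma\ge1$ be fixed, and let $|U|=n^{O(1)}$. The functions of
Definition~\ref{def:family} can be evaluated in time $(\log n)^{O(1)}$. They are
described by $O(\log n\log^*n)$ random bits in Variant A and by
$O(\log n\log\log\log n)$ random bits in Variant B. For every $S\subseteq U$ with
$|S|=n$, with probability $1-O(n^{-\gamma})$, every greedy allocation of $S$ has
maximum load at most
\[
(1+o(1))\frac{\log\log n}{\log d}\quad\text{in Variant A,}\qquad
\frac{\log\log n}{\log d}+O(1)\quad\text{in Variant B.}
\]
\end{theorem}
\begin{proof}
Time and seed length were determined after Definition~\ref{def:family}. We have
excluded $O(J)=O(\log^*n)$ rare events, whose total probability is
$O(n^{-\gamma})$. If none of them occurs, there is no witness, by
Lemma~\ref{lem:nowitness}. By Lemma~\ref{lem:grow}, all bins in good $J$-cells
then have load less than $\tau+I$. By Lemma~\ref{lem:upper}(b), the maximum load
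is less than $I+\tau+J(\Delta+1)$. The term $\tau+J(\Delta+1)$ is
$O(\sqrt{\log k})$ in Variant A and $O(1)$ in Variant B, and $k\le\log n$.
\qed\end{proof}

\subsection*{Concluding Remarks}
For greedy allocation with two or more choices, the gap between the seed length
of explicit hash families and the lower bound has been reduced from a factor of
$\log\log n$ to a factor of $\log^*n$. Whether $O(\log n)$ bits suffice for an
explicit family is still open. If $\rho$ is taken to be a large constant in
Variant A, the same proof gives load $(1+\varepsilon)\log\log n/\log d$, and
everything except levels $1,\ldots,J$ costs $O(\log n)$ bits. For this load it
would thus be enough to obtain the conclusions of Lemma~\ref{lem:upper} from a
logarithmic seed. Our bounds are asymptotic, and we have not tried to make the
constants or the evaluation time practical.

\appendix

\section{Splitting a Set of Keys}\label{app:split}
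To keep the paper self-contained, we prove Lemma~\ref{lem:split}. The argument
follows~\cite{CRSW}.

\begin{proof}[of Lemma~\ref{lem:split}]
(a) Fix a value. For $x\in A$ let $V_x$ indicate that $g(x)$ is this value, and
let $V=\sum_{x\in A}(V_x-2^{-u})$. Expand $V^p$ as a sum over the $|A|^p$ tuples
of keys.

Suppose first that $g$ is uniform. A tuple in which some key occurs exactly once
has expectation $0$. Group the other tuples by the partition of
$\{1,\ldots,p\}$ that they induce. There are at most $p^p$ partitions, each with
at most $p/2$ blocks. Since $\mathbf E|V_x-2^{-u}|^r\le2^{-u}$ for $r\ge2$, and
$|A|2^{-u}\le M$, each partition contributes at most $M^{p/2}$. So
$\mathbf E(V^p)\le p^pM^{p/2}\le M^{5p/8}$.

Each term of the expansion lies in $[-1,1]$ and depends on at most $pu\le\ell$
bits. For an $\ell$-uniform $g$ the expectation therefore changes by at most
$2|A|^p2^{-\ell}\le2$, and $\mathbf E(V^p)\le3M^{5p/8}$. More than $M+M^{7/8}$
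preimages imply $V>M^{7/8}$, which has probability at most $3M^{-p/4}$ by
Markov's inequality. Sum over the $2^u$ values.

(b) The output of $\Phi$ is produced in $O(1+\log(b/b'))$ rounds with independent
seeds. Start with $y=b$. While $y>b'$, put $y'=\max\{\lceil y/2\rceil,b'\}$,
append $u=y-y'$ bits, and replace $y$ by $y'$. The appended bits come from a
$\lceil p(y+\log(4\beta))\rceil$-uniform array, where
$p=2\lceil8\lambda/y'\rceil$. As $y\le2y'$ and $y\le\lambda$, a round costs
$O(\lambda)$ random bits.

The hypotheses imply $b'\ge8\log\log k$, and thus $p\le\lambda\le2^{y'/8}$.
Before a round, $A$ is divided into $2^{b-y}$ parts. Suppose that they have size
at most $\alpha'2^y$, with $1\le\alpha'\le4\beta$. Apply (a) to each part, with
$M=\alpha'2^{y'}$. The new parts have size at most
$(1+2^{-y'/8})\alpha'2^{y'}$, except with probability
$2^{b-y}\cdot2^{u+2}\cdot2^{-4\lambda}\le2^{b-4\lambda}$.

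The values $y'$ are distinct integers that are at least $b'$. So the factors
$1+2^{-y'/8}$ multiply to $1+O(2^{-b'/8})\le2$, which also justifies
$\alpha'\le4\beta$. The total failure probability is at most
$b2^{b-4\lambda}\le2^{-2\lambda}$.
\qed\end{proof}

\section{Proof of the Claim on the First Rounds}\label{app:claim}
The following statement was used in the proof of Lemma~\ref{lem:grow}.
\begin{claim}
There is some $i_0\le I$ with $N_{i_0}\ge\max\{100T,\,d^{\,i_0-i^*}\}$.
\end{claim}
\begin{proof}
\emph{Variant} B: Let $i_0=K+\lceil\log_d(100T)\rceil\le3\log\log k+O(1)$. No key
is marked. Suppose that $K$ keys are rejected in the first $i_0$ rounds. Take two
edges into $W_{i_0}$ for each of them, and the paths from the cells of these
edges to the root. This is a connected graph with cyclomatic number $K$ and at
most $K(2i_0+1)\le\kappa$ keys, which contradicts Lemma~\ref{lem:zero}(b). So all
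but at most $K$ of these rounds multiply the number of cells by $d$, and
$N_{i_0}\ge d^{\,i_0-K}\ge100T$.

\emph{Variant} A: Let $i_0=i^*=\lceil\sqrt{\log k}\,\rceil$, and suppose that
$N_{i_0}<100T=O(\log^3k)$. The first $i_0$ rounds contain more than $\log(100T)$
disjoint blocks of $\delta=\lceil\log^{0.45}k\rceil$ consecutive rounds. So in
some block the number of cells grows from a value $M$ to at most $2M$. At least
$\delta M$ keys are examined in this block, and at most $2M\Delta$ of them are
marked, by Lemma~\ref{lem:upper}(a).

Each unmarked one, whether rejected or not, is adjacent to two different cells
that belong to $W$ at the end of the block. View it as an edge between these
cells. We obtain a multigraph with at most $2M$ nodes and at least
$(\delta-2\Delta)M$ edges. Repeatedly deleting nodes of small degree leaves a
nonempty subgraph with minimum degree at least
$(\delta-2\Delta)/2\ge2\log^{0.4}k$.

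Grow a breadth-first search tree in this subgraph. Suppose that $K$ non-tree
edges have an endpoint of depth at most $7$. Together with the tree paths from
their endpoints to the root, they form a connected multigraph with at most
$16K=\kappa$ edges and cyclomatic number $K$. Its edges are distinct keys, so
this contradicts Lemma~\ref{lem:zero}(b). Hence each node of depth at most $7$
has at least $2\log^{0.4}k-K\ge\log^{0.4}k$ children. But then there are at least
$\log^{3.2}k>100T$ nodes of depth $8$, all of them cells of $W_{i_0}$. This
contradicts $N_{i_0}<100T$.
\qed\end{proof}

\end{document}
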